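\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bs}{\backslash}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Ht}{\mathrm{Ht}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[Rankin-Selberg $L$-functions without cuspidality]{Rankin-Selberg $L$-functions for $\GSpin\times\GL$ Groups without Cuspidality}
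\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrals of Asgari, Cogdell and Shahidi represent the partial $L$-function $L^S(s,\pi\times\tau)$ for a globally generic cuspidal representation $\pi$ of a general spin group and a cuspidal representation $\tau$ of a general linear group. We remove both cuspidality hypotheses, in all ranks and for all quasi-split general spin groups. One explicit Hecke operator makes the integrals converge for arbitrary automorphic $\pi$ and $\tau$. They then represent $L^S(s,\pi\times\tau)$ if $\pi$ and $\tau$ are globally generic, and vanish otherwise. The underlying decay theorem and unfolding identities are proved for arbitrary quadratic spaces, with Bessel models in place of Whittaker models.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to show that the Rankin-Selberg integral representations for $\GSpin\times\GL$ hold for {\sl all} automorphic representations, cuspidal or not. We prove convergence, meromorphic continuation and the Basic Identity, and then relate the integrals to $L$-functions.

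The integrals go back to Methods A and B of Gelbart, Piatetski-Shapiro and Rallis \cite{gpsr} for special orthogonal groups. Ginzburg \cite{gi}, Soudry \cite{so} and Kaplan \cite{ka1,ka2} extended them to all ranks, and Asgari, Cogdell and Shahidi \cite{acs} to general spin groups. One has two general spin groups $G\hookrightarrow H$ of opposite parity, and one integrates a Fourier coefficient $\B\Phi$ of a form $\Phi$ on $H$ against a form $\Phi'$ on $G$. One of the two forms is a vector $\varphi$ in $\pi$. The other is a Siegel Eisenstein series $E(f_s)$ induced from $\tau$. In case A we have $\Phi=\varphi$, and in case B we have $\Phi'=\varphi$. The main theorem of \cite{acs} says that, for $\pi$ globally generic and both $\pi$ and $\tau$ cuspidal, the integral is
\begin{equation}\label{intro1}
\cL(\varphi,f_s)=\frac{L^S(s,\pi\times\tau)}{L^S(2s,\tau,\varrho\otimes\omega)}\,R(s).
\end{equation}
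Here $\varrho$ is the exterior or symmetric square, $\omega$ is the central character of $\pi$, and $R(s)$ can be made nonzero at any given point.

Since then Yan \cite{ya} has replaced Whittaker models by Bessel models in case B, following \cite{gpr,jz}, and has allowed $\tau$ to be an isobaric sum of unitary cuspidal representations. In all of these works $\pi$ is cuspidal. This hypothesis makes the integral converge, and it removes the degenerate terms in the unfolding.

We show that one Hecke operator does both jobs. Let $v$ be a place where everything is split and unramified. If $\Phi$ belongs to a representation $\Pi$, there is a spherical Hecke operator $z$ on $G(k_v)$ which acts on each unramified representation $\Sigma_v$ by $L(\frac12,\Pi_v\times\Sigma_v)^{-1}$. We prove that its transpose $\check z$ makes $\B\Phi$ rapidly decreasing (Theorem \ref{decay}). So for arbitrary automorphic $\pi$ and $\tau$ we can put
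\begin{equation}\label{intro2}
\cL(\varphi,f_s)=L(s,\pi_v\times\tau_v)\,L(1-s,\tilde\pi_v\times\tilde\tau_v)
\int\limits_{Z(\A)G(k)\bs G(\A)}(\check z\B\Phi)(g)\,\Phi'(g)\,dg .
\end{equation}
This does not depend on $v$, and it is the original integral when $\pi$ is cuspidal. Our main result, Theorem \ref{main}, is that {\sl \eqref{intro1} holds for every pair of globally generic automorphic representations, and the integral vanishes identically for every other pair}. There is no condition on exponents, cuspidal supports or ranks. We also prove the non-vanishing of $R(s)$ without the assumption made in \cite[Theorem 7.1]{acs} at non-split Archimedean places.

The Basic Identities (Theorems \ref{thmB} and \ref{thmA}) are proved more generally. The groups need not be quasi-split, $\varphi$ need not be generic, and the Eisenstein series may be induced from a Levi subgroup $\GL_r\times\GSpin(V_0)$, with data cuspidal only on the second factor. The setting of \cite{acs} is $\dim V_0\le1$. For $\dim V_0\ge2$ our results are less complete in two respects. We do not compute the unramified integrals. Also, in case A with $\varphi$ not cuspidal, dividing by the Hecke operator requires a condition on Satake parameters.

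The closest earlier result is the theorem of Ichino and Yamana \cite{iy} for $\GL_{n+1}\times\GL_n$. It identifies a regularized period of arbitrary automorphic forms with an integral of Whittaker functions; see also \cite{bo}. They regularize by truncation. Zydor \cite{zy} extended that method to periods over reductive subgroups, under a condition on exponents. The idea of regularizing by a differential or Hecke operator is taken from the work of Kudla and Rallis \cite{kr} and Ichino \cite{ic} on the Siegel-Weil formula. Our root exchanges and orbit analysis follow Ginzburg, Rallis and Soudry \cite[Chapters 5, 7, 10]{grs}, and the local non-vanishing argument adapts those of \cite{js,so}. Related non-vanishing results are in \cite{ya} and, for twists by $\GL_1$ including the non-split Archimedean case, in \cite{hk}.

\tableofcontents

\section{The Preliminaries}

\subsection{Notation}
Let $k$ be a number field, $\A$ its ring of ad\`eles, and $\psi$ a non-trivial character of $k\bs\A$. For a unipotent $k$-group $U$ we give $[U]=U(k)\bs U(\A)$ volume one, and write
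\[
\Phi^{(U,\chi)}(g)=\int_{[U]}\Phi(ug)\chi^{-1}(u)\,du,\qquad \Phi_U=\Phi^{(U,1)}.
\]
Let $T_a$ and $Z_a$ be the diagonal and the upper unipotent subgroups of $\GL_a$. Let $Z_{a,b}\subset Z_a$ consist of the matrices whose upper left $b\times b$ block is the identity. Put $\psi_{a,b}(u)=\psi(\sum_{j>b}u_{j,j+1})$ and $\psi_a=\psi_{a,0}$.

\subsection{Structure of $\GSpin$ Groups}
Quadratic spaces $V$ are non-degenerate. We identify $\mathfrak{so}(V)$ with $\wedge^2V$ by $(a\wedge b)w=(b,w)a-(a,w)b$. Let $Z=\GL_1$ be the kernel of $\GSpin(V)\to\SO(V)$. Let $\nu$ be the spinor norm, so that $\nu(z)=z^2$ on $Z$. Unipotent subgroups lift uniquely from $\SO(V)$.

The stabilizer $P_X$ of a totally isotropic subspace $X$ has unipotent radical $U_X=\exp(X\wedge X^\perp)$. A decomposition $V=X\oplus V_0\oplus X^*$ gives the Levi subgroup $M_X=\GL(X)\times\GSpin(V_0)$. We always lift $\GL(X)$ so that $\nu=\det$ on it. This is compatible with inclusions of isotropic subspaces and of quadratic spaces.

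For $G=\GSpin(V)$ we put $[G]=Z(\A)G(k)\bs G(\A)$. All functions on $G(\A)$ transform under $Z(\A)$ by a unitary idele class character. Unitarity can always be arranged by twisting with a power of $|\nu|$. Automorphic forms are $K$-finite unless we say otherwise.

\subsection{Heights}
Let $\|g\|=\prod_v\max_{i,j}|g_{ij}|_v$, computed from the matrix of $g$ on $V$, and let $|g|_G=\inf_{\gamma\in G(k)}\|\gamma g\|$. We use the standard properties of heights \cite[I.2.2]{mw}. The integral $\int_{[G]}|g|_G^{-1}dg$ converges, even if $V$ is a hyperbolic plane. So does $\int_{T_a(\A)}\|t\|^{-A}dt$ for large $A$.

For $c\in\A$ put $\langle c\rangle=\prod_v\max(1,|c|_v)$. For $t\in T_a(\A)$ put $c_j=t_j/t_{j+1}$, with $t_{a+1}=1$, and $\langle t\rangle=\prod_j\langle c_j\rangle$. Since $\|t\|\ll\prod\langle c_j\rangle\langle c_j^{-1}\rangle$ and $|\det t|=\prod(\langle c_j\rangle/\langle c_j^{-1}\rangle)^j$, we have
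\begin{equation}\label{height}
|\det t|\,\|t\|\ll\langle t\rangle^{2a}.
\end{equation}
A family of smooth functions $\Theta$ on $G(\A)$ is {\it bounded} if it has a common level and, for some $C$, we have $|D\Theta(g)|\ll_D\|g\|^C$ for all $D\in U(\mathfrak g_\infty)$, uniformly in the family.

\subsection{Hecke Operators}
Call an odd finite place $v$ {\it good} if the quadratic spaces at hand are unramified and of maximal Witt index over $F=k_v$, and the forms at hand are fixed by compatible hyperspecial subgroups $K_v$. There are infinitely many good places. Fix one, with uniformizer $\varpi$ and residue field of order $q$.

Let $\cH(G)$ be the spherical Hecke algebra of $G(F)$, acting by right translation. By the Satake isomorphism it is the algebra of Weyl invariants in $\C[t_0^{\pm1},\dots,t_n^{\pm1}]$, where $n=[\dim V/2]$. Here $t_0$ corresponds to $Z$, and the eigenvalues in the standard representation are $t_i$ and $t_0/t_i$ for $1\le i\le n$. The transpose $\check z(g)=z(g^{-1})$ is obtained by inverting the variables. If $\Theta$ is a function on $U_X(F)\bs G(F)/K_v$, then the map $\Theta\mapsto\delta_{P_X}^{-1/2}\Theta|_{M_X(F)}$ is injective and is compatible with the inclusion $\cH(G)\subset\cH(M_X)$.

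Put $\chi_G(T)=\prod_{i=1}^n(1-t_iT)(1-t_0t_i^{-1}T)$. For a polynomial $p$ with $p(0)=1$, define
\[
z_p=\prod_{i=1}^np(q^{-1/2}t_i)\,p(q^{-1/2}t_0/t_i)\in\cH(G),\qquad h_p=\prod_{i=1}^bp(t_i)\in\cH(\GL_b).
\]
Let $X\subset V$ be totally isotropic of dimension $b\ge1$. A function $\Theta$ on $G(\A)$ is {\it $p$-null along $X$} if it is left $U_X(\A)$-invariant and, for every $g$, the operator $\check h_p$ kills the function
\[
m\mapsto|\det m|^{-(\dim V-b-1)/2}\,\Theta(mg),\qquad m\in\GL(X)(F).
\]
The power of $|\det m|$ here is $\delta_{P_X}^{-1/2}(m)$. The property persists if $p$ is replaced by a multiple.

\begin{lem}\label{null}
\begin{itemize}
\item[(i)] Let $\Phi$ be an automorphic form on $G$ lying in a finite-dimensional $\cH(G)$-module $\cE$, and let $p(T)=\det(\chi_G(T)\,|\,\cE)$. Then $\Phi_{U_X}$ is $p$-null along $X$ for every $X\ne0$.
\item[(ii)] Let $f$ be an automorphic form on $U_X(\A)M_X(k)\bs G(\A)$ lying in a finite-dimensional $\cH(M_X)$-module $\cE$, and let $p(T)=\det(\prod_{i=1}^{\dim X}(1-t_iT)\,|\,\cE)$. Then $f_{U_{X'}}$ is $p$-null along $X'$ whenever $0\neq X'\subset X$.
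\end{itemize}
\end{lem}

\begin{proof}
(i) Let $I$ be the annihilator of $\cE$. By Cayley-Hamilton, $p(T)$ is a multiple of $\chi_G(T)$ modulo $I$. Setting $T=t_1^{-1}$ shows that $p(t_1^{-1})$, and hence $\check h_p$, lies in $I\cdot\C[t_0^{\pm1},\dots,t_n^{\pm1}]$. Averaging over the Weyl group of $M_X$ gives $\check h_p\in I\cdot\cH(M_X)$. So if $g_v=1$, then $\check h_p$ kills the spherical function $m\mapsto\delta_{P_X}^{-1/2}(m)\Phi_{U_X}(mg)$ on $M_X(F)$. As $\cH(\GL_b)$ is commutative, it kills all right translates of this function too. The Iwasawa decomposition now gives the claim for all $g$.

The proof of (ii) is the same, with $\cH(\GL(X))$ in place of $\cH(G)$.
\end{proof}

The next lemma will dispose of every degenerate term in this article.

\begin{lem}\label{kill}
Let $V'\subset V$ have codimension $2\ell+1$, let $G=\GSpin(V')\subset H=\GSpin(V)$, and let $0\ne X\subset V'$ be totally isotropic. Let $\Theta$ be a function on $G(\A)/K_v$ which is left invariant under $(U_X\cap G)(F)$. Suppose that
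\[
\Theta(mg)=|\det m|^{-\ell}\int\Theta_1(mug)\,d\mu(u)\qquad(m\in\GL(X)(F),\ g\in G(\A)),
\]
where $\Theta_1$ is a function on $H(\A)$ which is $p$-null along $X$, $\mu$ is a complex Radon measure on $H(\A)$, and the integral converges absolutely and locally uniformly. Then $\check z_p\Theta=0$, where $z_p\in\cH(G)$.
\end{lem}

\begin{proof}
The function $m\mapsto|\det m|^{-(\dim V'-b-1)/2}\Theta(mg)$ is $|\det m|^{1/2}$ times a function killed by $\check h_p$. It is therefore killed by the transpose of $\prod_{i\le b}p(q^{-1/2}t_i)$. This element divides $z_p$ in $\cH(M_X\cap G)$.
\end{proof}

\section{Unipotent Periods and Embeddings}\label{sec-bessel}

\subsection{Bessel Coefficients}
A {\it Bessel datum} $(y_1,\dots,y_\ell;e)$ in $V$, with {\it complement} $V'$, is a decomposition
\[
V=Y\oplus(V'\perp ke)\oplus Y^*,
\]
where $e$ is anisotropic and $Y$, $Y^*$ are totally isotropic with dual bases $y_i$, $y_i^*$. We allow $\ell=0$. Put $y_{\ell+1}=e$ and $y_{\ell+1}^*=e/(e,e)$, and let
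\[
G=\GSpin(V')\hookrightarrow H=\GSpin(V).
\]
Let $N\subset H$ be the unipotent radical of the stabilizer of the flag $\langle y_1\rangle\subset\langle y_1,y_2\rangle\subset\dots\subset Y$. Set
\[
\theta(u)=\sum_{i=1}^\ell(uy_{i+1},y_i^*),\qquad\Psi=\psi\circ\theta .
\]
Then $\Psi$ is a character of $[N]$ fixed by $G(\A)$. We write $\B\Phi$ for the restriction of $\Phi^{(N,\Psi)}$ to $G(\A)$. If $\dim V'\le1$, then $\Phi^{(N,\Psi)}$ is a Whittaker coefficient, and every Whittaker coefficient of a quasi-split $H$ arises in this way.

We call $p$ {\it adapted} to $\Phi$ if $\Phi_{U_X}$ is $p$-null along $X$ for every nonzero totally isotropic $X\subset V'$. By Lemma \ref{null}, every automorphic form has an adapted polynomial at every good place. For a cusp form we can take $p=1$.

\subsection{Two Elementary Facts}
{\bf (F1)} Let $\xi$ be a rational nilpotent element of the Lie algebra, and suppose that $\Theta(g\exp(x\xi))=\psi(cx)\Theta(g)$ for all $x\in\A$. Then $\Theta(g)=0$ unless the finite part of $c$ lies in a compact set depending only on $\xi$ and the level of $\Theta$. Differentiating in $x$ also gives
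\[
(1+|c_\infty|)^A|\Theta(g)|\ll\max_D|D\Theta(g)|.
\]
Here $|\cdot|$ is a Euclidean norm, $A$ is a positive integer, and $D$ runs over the monomials of degree at most $A$ in a fixed basis of the Archimedean Lie algebra.

{\bf (F2)} Let $\phi$ be a smooth function on the adelic mirabolic subgroup of $\GL_{a+1}$, left invariant under rational points. Its {\it $b$-th coefficient}, for $0\le b\le a$, is $\phi_b=\phi^{(Z_{a+1,b},\psi_{a+1,b})}$. If $\phi_b=0$ for $1\le b\le a$, then
\[
\phi(h)=\sum_{\gamma\in Z_a(k)\bs\GL_a(k)}\phi_0(\gamma h)
\]
as an iterated sum. This is the expansion of Piatetski-Shapiro and Shalika: on expanding along the columns from right to left, the successive constant terms are $\phi_a,\dots,\phi_1$. We use the expansion only inside integrals which converge absolutely after unfolding, so the order of summation will not matter.

\section{Constant Terms}\label{sec-const}

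Keep the notation of Section \ref{sec-bessel}. Write $V'=X\oplus V_0\oplus X^*$, with dual bases $x_j,x_j^*$ $(1\le j\le a)$ of $X,X^*$. Put $G_0=\GSpin(V_0)$, $U=U_X\cap G$ and $X_b=\langle x_1,\dots,x_b\rangle$. Then $(x_1,\dots,x_a,y_1,\dots,y_\ell;e)$ is a Bessel datum in $V$ with complement $V_0$. Let $(N^+,\Psi^+)$ be its group and character. In this section $x_{a+1}=y_1$ and $x^*_{a+1}=y_1^*$.

Let $\X=\exp(Y\wedge X^*)$. Its elements act on $X$ by $x\mapsto x+\sum\lambda_i(x)y_i$. Let $\X_i$ be the subgroup where $\lambda_j=0$ for $j\ne i$. For a smooth function $\Phi$ of uniform moderate growth on $H(k)\bs H(\A)$, put
\[
\J\Phi(g)=\int_{\X(\A)}\Phi^{(N^+,\Psi^+)}(\lambda g)\,d\lambda,\qquad g\in G(\A).
\]

\subsection{Root Exchanges}
For $0\le i\le\ell$, let $N^{(i)}$ be the unipotent radical attached to the flag whose successive steps are $y_1,\dots,y_i,X,y_{i+1},\dots,y_\ell$. The $X$-component $\beta(u)$ of $uy_{i+1}$ defines a surjective homomorphism $N^{(i)}\to X$. Let $S_i$ be its kernel. Then $S_\ell=UN$. For $i\ge1$, let $\alpha(u)$ be the linear form $x\mapsto(ux,y_i^*)$ on $X$. This is also a homomorphism on $N^{(i)}$. Its kernel is $S_{i-1}$, the radical of the flag in which the steps $y_i$ and $X$ are merged. We have
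\begin{equation}\label{heis}
\theta(uu')=\theta(u)+\theta(u')+\alpha(u)(\beta(u'))\qquad(u,u'\in N^{(i)}).
\end{equation}
Thus $\Psi$ is a character of each $[S_i]$. It is also a character of $[N^{(0)}]$, and it agrees with $\Psi^+$ on $S_0(\A)$.

\begin{lem}\label{est}
\begin{itemize}
\item[(i)] Let $\Theta$ run over a bounded family with $\Theta(ug)=\Psi(u)\Theta(g)$ for $u\in S_0(\A)$. For $\lambda\in\X(\A)$, the value $\Theta(\lambda)$ vanishes unless the finite part of $\lambda$ lies in a fixed compact set, and $|\Theta(\lambda)|\ll_A(1+|\lambda_\infty|)^{-A}$ for all $A$.
\item[(ii)] Let $\Phi$ run over a bounded family and $\kappa$ over a compact set. There is a $C$ such that, for all $A\ge0$, $t\in T_a(\A)$ and $g_0\in G_0(\A)$,
\[
\int_{\X(\A)}|\Phi^{(N^+,\Psi^+)}(\lambda tg_0\kappa)|\,d\lambda\ll_A|\det t|^{-A}\,\|t\|^{C-A}\,|g_0|_{G_0}^C .
\]
\end{itemize}
\end{lem}

\begin{proof}
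(i) Write $\lambda=\lambda'\lambda''$ with $\lambda'\in\X_1\cdots\X_i$ and $\lambda''\in\X_{i+1}\cdots\X_\ell$. For $x\in X(\A)$, the element $\mathrm{Ad}(\lambda')(x\wedge y_{i+1}^*)=\lambda'x\wedge y_{i+1}^*$ lies in the Lie algebra of $S_0$, and so
\begin{equation}\label{comm}
\Theta(\lambda'\exp(x\wedge y^*_{i+1})\lambda'')=\psi(\lambda_i(x))\,\Theta(\lambda).
\end{equation}
Apply (F1) to the right translate of $\Theta$ by $\lambda''$. Descending induction on $i$ confines the finite part of each $\lambda_i$ to a compact set. Put $\Lambda=1+\max_i|\lambda_{i,\infty}|$. Since $\mathrm{Ad}(\lambda'')$ is quadratic in $\lambda''$, we also get
\[
|\Theta(\lambda)|\ll_A(1+|\lambda_{i,\infty}|)^{-A}(1+|\lambda''_\infty|)^{2A}\Lambda^{C'},
\]
with $C'$ independent of $A$. Take the largest $i$ with $1+|\lambda_{i,\infty}|\ge\Lambda^{4^{-i}}$. The bound is then $O(\Lambda^{C'-4^{-i}A/2})$.

(ii) By left $G_0(k)$-invariance it suffices to get the bound with $\|g_0\|$. Move $tg_0$ to the left of $\lambda$, which gives a factor $|\det t|^{-\ell}$. Put $\Theta(g)=\Phi^{(N^+,\Psi^+)}(g\kappa)$. As $tg_0$ normalizes $(S_0,\Psi)$, part (i) applies to $g\mapsto\Theta(tg_0g)$ and to its derivatives, with a loss of a fixed power of $\|t\|\|g_0\|$. Now apply (F1) to $g\mapsto\Theta(g\lambda)$ at $g=tg_0$, with $\xi=x_j\wedge x_{j+1}^*$ and $c=c_j$. This gains any power of $\langle c_j\rangle^{-1}$ at the cost of a polynomial in $\lambda_\infty$, which (i) absorbs. Since $j$ is arbitrary, we gain any power of $\langle t\rangle^{-1}$. Finally use \eqref{height}.
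\end{proof}

\begin{lem}\label{exchange}
We have $\displaystyle(\B\Phi)_U(g)=\int_{\X(\A)}\Phi^{(S_0,\Psi)}(\lambda g)\,d\lambda$.
\end{lem}

\begin{proof}
Let $C_i=S_i\cap S_{i-1}$, so that $S_i=C_i\X_i$ and $S_{i-1}/C_i\cong X$. By \eqref{heis}, $\X_i(k)$ permutes simply transitively the characters of $[S_{i-1}]$ that agree with $\Psi$ on $C_i$. Fourier expansion gives
\[
\Phi^{(C_i,\Psi)}(g)=\sum_{\gamma\in\X_i(k)}\Phi^{(S_{i-1},\Psi)}(\gamma g).
\]
Integrating over $[\X_i]$, we get $\Phi^{(S_i,\Psi)}(g)=\int_{\X_i(\A)}\Phi^{(S_{i-1},\Psi)}(\lambda g)\,d\lambda$. Apply this for $i=\ell,\dots,1$. The resulting iterated integral converges absolutely by Lemma \ref{est}(i).
\end{proof}

For cusp forms and $p=1$, the next formula is that of \cite[Theorem 7.3]{grs} and \cite[Proposition 5.2]{acs}.

\begin{prop}\label{ct}
If $p$ is adapted to $\Phi$, then
\[
(\check z_p\B\Phi)_U(g)=\sum_{\gamma\in Z_a(k)\bs\GL_a(k)}(\check z_p\J\Phi)(\gamma g).
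\]
\end{prop}

\begin{proof}
For $0\le b\le a$, let $\Phi_b$ be the Fourier coefficient of $\Phi$ along $Z_{a,b}N^{(0)}$ for the character $\psi(\theta(u)+\sum_{b<j\le a}(ux_{j+1},x_j^*))$. Put $\J_b(g)=\int_{\X(\A)}\Phi_b(\lambda g)\,d\lambda$, so that $\J_0=\J\Phi$. For $m\in\GL(X)(\A)$,
\begin{equation}\label{Jb}
\J_b(mg)=|\det m|^{-\ell}\int_{\X(\A)}\Phi_b(m\lambda g)\,d\lambda .
\end{equation}
Let $b\ge1$. Then $\Phi_b$ is a Fourier coefficient of $\Phi_{U_{X_b}}$ along a group commuting with $\GL(X_b)$, so it is $p$-null along $X_b$. The group $\lambda U\lambda^{-1}$ lies in $N^{(0)}$ and fixes $X+Y+ke$ pointwise, so $\J_b$ is left $U(\A)$-invariant. By \eqref{Jb} it is also invariant under $U_{X_b}\cap\GL(X)$, and hence under $U_{X_b}\cap G$. Lemma \ref{kill} gives $\check z_p\J_b=0$.

Now fix $g$, and consider
\[
\phi(um)=\Psi^{-1}(u)\int_{\X(\A)}(\check z_p\Phi)^{(S_0,\Psi)}(um\lambda g)\,d\lambda
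\qquad(u\in N^{(0)}(\A),\ m\in\GL(X)(\A)).
\]
By Lemma \ref{est}(i) this is a smooth function on the mirabolic group $(N^{(0)}/S_0)\rtimes\GL(X)$. It is left invariant under rational points. Its $b$-th coefficient at $m$ is $|\det m|^\ell(\check z_p\J_b)(mg)$. Apply (F2) at the identity, and then Lemma \ref{exchange}.
\end{proof}

\subsection{Rapid Decay}
We call a function $\Xi$ on $G(k)\bs G(\A)$ {\it rapidly decreasing} if $\int_{[G]}|\Xi(g)|\,|g|_G^A\,dg<\infty$ for all $A$.

\begin{thm}\label{decay}
Let $V$ be any quadratic space with a Bessel datum, and let $p$ be adapted to $\Phi$. Then $\check z_p\B\Phi$ is rapidly decreasing. The bounds are uniform when $\Phi$ runs over a bounded family and $p$ has bounded degree and coefficients.
\end{thm}

\begin{proof}
Put $\Xi=\check z_p\B\Phi$. There is nothing to prove if $V'$ is anisotropic. Suppose first that $V'$ is isotropic of dimension at least $3$. Cut a Siegel set of $\SO(V')$ into pieces $\mathfrak S_\alpha$, according to which simple root $\alpha$ has the largest value $\alpha(g)$ on the torus part of $g$. The maximal parabolic subgroup attached to $\alpha$ is the stabilizer of some $X$. Write $g=umg_0\kappa$ for the corresponding Iwasawa decomposition. The character $\det m$ is a combination of simple roots with non-negative coefficients, and the coefficient of $\alpha$ is positive. Hence, for some $c$,
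\begin{equation}\label{siegel}
\|g\|\ll\alpha(g)^c,\qquad\|g\|\ll|\det m|^c\qquad(g\in\mathfrak S_\alpha).
\end{equation}
By \cite[Lemma I.2.10]{mw}, a bounded family of automorphic functions satisfies $|\Xi(g)-\Xi_U(g)|\ll_A\alpha(g)^{-A}\|g\|^C$ on a Siegel set, with $C$ independent of $A$. So we may replace $\Xi$ by $\Xi_U$ on $\mathfrak S_\alpha$.

Take $C$ as in Lemma \ref{est}(ii). By \eqref{siegel}, we have $\|g\|^A\ll|\det m|^{A'}|g_0|_{G_0}^{-C-1}$ on $\mathfrak S_\alpha$ for all large $A'$. It therefore suffices to bound
\[
\int_K\int_{[G_0]}\int_{\GL_a(k)\bs\GL_a(\A)}|\Xi_U(mg_0\kappa)|\,|\det m|^{A'}\,|g_0|_{G_0}^{-C-1}\,\delta^{-1}_{P_X\cap G}(m)\,dm\,dg_0\,d\kappa .
\]
Insert Proposition \ref{ct}, unfold, and use the Iwasawa decomposition of $\GL_a$. Lemma \ref{est}(ii) bounds the result by a multiple of
\[
\int_{T_a(\A)}\|t\|^{C'-A'}dt\int_{[G_0]}|g_0|_{G_0}^{-1}dg_0,
\]
with $C'$ independent of $A'$. This is finite for large $A'$.

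If $V'$ is a hyperbolic plane, then $[G]$ is the union of the regions $|\det m|\ge1$ for the two isotropic lines $X$. Here $U=1$, and the preceding paragraph applies to each region.
\end{proof}

\subsection{The Regularized Period}
Let $\Phi$ and $\Phi'$ be automorphic forms on $H$ and $G$ with inverse characters on $Z(\A)$. A {\it regularizer} is an element $z\in\cH(G)$, at some good place, such that $\check z\B\Phi$ is rapidly decreasing and $z$ is invertible on the finite-dimensional space $\cH(G)\Phi'$. If one exists, we put
\begin{equation}\label{period}
\cP(\Phi,\Phi')=\int_{[G]}(\check z\B\Phi)(g)\,(z^{-1}\Phi')(g)\,dg .
\end{equation}
Two regularizers $z_1,z_2$ commute, whether or not they sit at the same place. Both give the same value as $z_1z_2$, so $\cP$ is independent of all choices. If $\B\Phi$ or $\Phi'$ is rapidly decreasing, we can move $z$ across, and $\cP$ is the ordinary integral. For the same reason, any $G(\A)$-invariant linear extension of the integral that is defined on the products of translates of $\B\Phi$ and $\Phi'$ must give \eqref{period}.

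\subsection{Eisenstein Series}\label{sec-eis}
Consider a quadratic space $X\oplus V_0\oplus X^*$, where $X$ has a basis $x_1,\dots,x_r$ and $V_0$ is not a hyperbolic plane. Let $P=MU$ be the stabilizer of $X$ in its general spin group, so $M=\GL_r\times G_0$. Let $f$ be an automorphic form modulo $U(\A)M(k)$, with character $\omega^{-1}$ on $Z(\A)$, which is cuspidal in the variable $G_0$. The last condition is empty if $\dim V_0\le1$, and nothing is assumed in the variable $\GL_r$. Put
\[
f_s(umg_0\kappa)=|\det m|^{s-1/2}f(umg_0\kappa),\qquad f_s^\psi=f_s^{(Z_r,\psi_r^{-1})}.
\]
For $\Re(s)\gg0$, the series $E(g,f_s)=\sum_\gamma f_s(\gamma g)$, taken over rational points modulo $P(k)$, converges absolutely with a majorant of moderate growth \cite[II.1.5]{mw}. By \cite[\S2.3]{bl} it continues to a meromorphic function of $s$ with values in the functions of uniform moderate growth.

At a good place, $\cE_s=\cH(M)f_s$ is the twist by $|\det|^{s-1/2}$ of a fixed finite-dimensional module. Let $p_s^+$, $p_s^-$ and $p^0$ be the determinants on $\cE_s$ of
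\[
\prod_{i=1}^r(1-t_iT),\qquad\prod_{i=1}^r(1-t_0t_i^{-1}T),\qquad\chi_{G_0}(T),
\]
respectively. Then $p_s^\pm$ is a product of factors $1-cq^{\mp s}T$ with constants $c\ne0$, and $p^0$ is independent of $s$. Put $p_s=p_s^+p_s^-$.

\section{Global Integrals I (Case B)}

Let $V'$ be any quadratic space with a Bessel datum $(x_1,\dots,x_d;e')$, with complement $V_0$, group $N'$ and character $\Psi'$. Given $r>d$, put $\ell=r-d-1$, and form $V$ as in Section \ref{sec-bessel} with $(e,e)=-(e',e')$. Define
\[
x_{d+1}=e+e',\qquad x_{d+1+i}=(e,e)\,y^*_{\ell+1-i}\quad(1\le i\le\ell).
\]
Then $X=\langle x_1,\dots,x_r\rangle$ is totally isotropic and $X^\perp/X\cong V_0$. We take $f$ on $H$ as in \S\ref{sec-eis}. With this choice of $X$, the element $\beta$ of \cite[Theorem 4.2]{acs} is the identity.

The following facts are read off from the definitions. The group $N\cap P$ maps onto $Z_{r,d+1}\subset M$, and $\Psi=\psi_r^{-1}$ on it, because $(uy_{i+1},y_i^*)=(y_{i+1},u^{-1}y_i^*)$. The group
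\[
G\cap P=(\GL(X_d)\times G_0)\,(U_{X_d}\cap G)
\]
maps onto the product of $G_0$ and the mirabolic subgroup of $\GL(X_{d+1})$. Its subgroup $N'$ maps onto $Z_{d+1}$, and $\Psi'=\psi_r$ on it.

\begin{thm}\label{thmB}
Let $\varphi$ be any automorphic form on $G$ with character $\omega$ on $Z(\A)$.
\begin{itemize}
\item[(i)] Outside a discrete set of $s$, the operator $z_{p_s}$ is a regularizer for $(E(f_s),\varphi)$. The function $\cL(\varphi,f_s)=\cP(E(f_s),\varphi)$ is meromorphic on $\C$.
\item[(ii)] For $\Re(s)\gg0$ it equals the absolutely convergent integral
\[
\cZ(\varphi,f_s)=\int\limits_{Z(\A)G_0(k)N'(\A)\bs G(\A)}\varphi^{(N',\Psi')}(g)\int\limits_{(N\cap P)(\A)\bs N(\A)}f_s^\psi(ug)\Psi^{-1}(u)\,du\,dg .
\]
\end{itemize}
\end{thm}

\begin{proof}
Write $z=z_{p_s}$, and let $F_s(g)$ be the inner integral in (ii).

\noindent{\bf Step 1.} We prove (i). By Lemma \ref{null}(i), $p_sp^0$ is adapted to $E(f_s)$ for $\Re(s)\gg0$. If $\dim V_0\le1$, then $p^0=1$. In general $p^0$ can be omitted, for the following reason.

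The constant term of $E(f_s)$ along the stabilizer of an isotropic $b$-space is a finite sum of Eisenstein series on the Levi subgroup, formed by applying intertwining operators to constant terms of $f_s$ \cite[\S6]{bl}. Since $f$ is cuspidal on $G_0$, only constant terms along parabolic subgroups of $\GL_r$ occur. The factor $\GL_b$ is then made up of their blocks, some of them dualized. So the Satake eigenvalues of $\GL_b$ on the constant term have the form $cq^{\pm s}$, with $c$ in a finite set. For $\Re(s)\gg0$ the operator $\check h_{p^0}$ is therefore invertible there, and $\check h_{p_s}$ alone kills the constant term.

By analytic continuation, $p_s$ is adapted to $E(f_s)$ wherever the latter is regular. The determinant of $z$ on $\cH(G)\varphi$ is a product of factors $1-cq^{\pm s}$. So (i) follows from Theorem \ref{decay}. From now on $\Re(s)\gg0$.

\noindent{\bf Step 2.} We unfold $\B E(f_s)$. Identify $P(k)\bs H(k)$ with the set of subspaces $L=\gamma^{-1}X$, and put $f_L(h)=f_s(\gamma h)$. By the Bruhat decomposition, each $N(k)$-orbit contains exactly one subspace of the form
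\[
L=Y_I\oplus L'\oplus Y_J^*,\qquad L'\subset V'\perp ke .
\]
Here $I,J\subset\{1,\dots,\ell\}$ are disjoint, and $Y_I$, $Y_J^*$ are the corresponding coordinate subspaces. This orbit contributes
\begin{equation}\label{EL}
E_L(g)=\int_{(N\cap P_L)(\A)\bs N(\A)}f_L^{(N\cap P_L,\Psi)}(ug)\,\Psi^{-1}(u)\,du .
\end{equation}
Suppose $E_L\ne0$. Then $\Psi$ is trivial on $N\cap U_L$, where $U_L=\exp(L\wedge L^\perp)$.

For $i<\ell$, the element $y_i\wedge y_{i+1}^*$ lies in $L\wedge L^\perp$ if $i\in I$ and $i+1\notin I$, or if $i+1\in J$ and $i\notin J$. So $I$ is a final segment and $J$ is an initial segment. If $\ell\in I$, choose $w\in V'\perp ke$ orthogonal to $L'$ with $(w,e)\ne0$, which is possible as $e\notin L'$. Then $y_\ell\wedge w$ gives a contradiction. Hence $I=\emptyset$, and $\dim L'\ge d+1$. If $J\ne\{1,\dots,\ell\}$, then $y_\ell\wedge L'\subset L\wedge L^\perp$, which forces $L'\perp e$. Thus there are two possibilities:
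\[
\text{(a)}\ \ L=L'\oplus Y_J^*\text{ with }0\ne L'\subset V';\qquad
\text{(b)}\ \ L=L'\oplus Y^*\text{ with }L'\not\subset V'.
\]

\noindent{\bf Step 3.} We show that $\check zE_L=0$ in case (a). Choose $L'^*\subset V'$ dual to $L'$. On the Lie algebra of $N$, the group $\GL(L')$ acts non-trivially only on $Y\wedge L'$ and $Y\wedge L'^*$. The first of these stabilizes $L$, and no nonzero element of the second does. So $N\cap P_L=N_1\ltimes\exp(Y\wedge L')$, with $N_1$ commuting with $\GL(L')$. Also, moving $m\in\GL(L')$ past $u$ in \eqref{EL} gives the factor $|\det m|^{-\ell}$.

The character $\Psi$ is trivial on $\exp(Y\wedge L')$, and this group together with $U_L\cap U_{L'}$ generates $U_{L'}$. Hence $f_L^{(N\cap P_L,\Psi)}$ is a Fourier coefficient of $(f_L)_{U_{L'}}$ along $N_1$. By Lemma \ref{null}(ii) it is $p_s^+$-null along $L'$. The group $U_{L'}\cap G$ stabilizes $L$, $N$ and $\Psi$, so $E_L$ is left invariant under it. Now Lemma \ref{kill} applies.

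\noindent{\bf Step 4.} In case (b) we have $L'=(L'\cap V')\oplus k(e+e'')$. Here $L'\cap V'$ has dimension $d$, and $e''\in V'$ is orthogonal to it with $(e'',e'')=(e',e')$. By Witt's theorem an element of $\mathrm O(V')(k)$ carries $L$ to $X$. If $V_0\ne0$, we adjust its determinant by a reflection in $V_0$. If $V_0=0$, its determinant is $1$, since $L$ and $X$ are maximal isotropic subspaces of the same family. So case (b) contributes $\sum E_X(\gamma g)$, with $\gamma\in(G\cap P)(k)\bs G(k)$.

For $0\le b\le d$ put
\[
F_{s,b}(g)=\int_{(N\cap P)(\A)\bs N(\A)}f_s^{(Z_{r,b},\psi_{r,b}^{-1})}(ug)\,\Psi^{-1}(u)\,du ,
\]
so that $F_{s,0}=F_s$. For $b\ge1$, the coefficient of $f_s$ in this integral is $p_s^+$-null along $X_b$ by Lemma \ref{null}(ii). As in Step 3, $F_{s,b}$ is left invariant under $U_{X_b}\cap G$, and moving $m\in\GL(X_b)$ past $u$ gives $|\det m|^{-\ell}$. So $\check zF_{s,b}=0$ by Lemma \ref{kill}.

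The function $h\mapsto|\det h|^\ell(\check zE_X)(hg)$ on $\GL(X_d)(U_{X_d}\cap G)$ factors through the mirabolic subgroup of $\GL_{d+1}$; here $\det h$ is taken on $X_d$. Its $b$-th coefficient, formed with $\psi^{-1}$, is $|\det h|^\ell(\check zF_{s,b})(hg)$. Hence (F2) gives
\begin{equation}\label{poincare}
(\check z\B E(f_s))(g)=\sum_{\gamma\in G_0(k)N'(k)\bs G(k)}(\check zF_s)(\gamma g).
\end{equation}

\noindent{\bf Step 5.} We turn to convergence. Let $R_\ell=GN$ and $R^0=G_0N'(N\cap P)$, so that $R^0=R_\ell\cap G_0Z_rU$. We claim that, for any fixed $C_1$ and $\Re(s)\gg0$,
\begin{equation}\label{conv}
\int_{Z(\A)R^0(k)\bs R_\ell(\A)}|f_s^\psi(ug)|\,|g|_G^{C_1}\,du\,dg<\infty .
\end{equation}
Write $h=ug=ntg_0\kappa$, with $n\in Z_r(\A)U(\A)$, $t=t(h)\in T_r(\A)$, $g_0\in G_0(\A)$ and $\kappa\in K$. By (F1) and cuspidality on $G_0$, there is a $C$ such that, for all $A$,
\[
|f_s^\psi(h)|\ll_A|\det t|^{\Re(s)}\,\|t\|^C\,|g_0|_{G_0}^{-A}\prod_{j<r}\langle c_j\rangle^{-A}.
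\]
Now $h$ fixes $y_1$ (which is $e$ if $\ell=0$). Also $(y_1,x_j)=0$ for $j<r$, and $(y_1,x_r)=(e,e)$. Therefore $(\kappa y_1,x_r)=(y_1,ntg_0x_r)=(e,e)t_r$, which shows that $\langle c_r\rangle\ll1$. By \eqref{height} and $|h|_H\ll\|t\|\,|g_0|_{G_0}$, we conclude that
\[
|f_s^\psi(h)|\ll\|t(h)\|^{-A}\,|h|_H^{-A}\qquad\text{if }\Re(s)\ge C+2A .
\]
Let $P'=T_rG_0Z_rU$, a parabolic subgroup of $H$. For large $A$ we have $\sum_{\gamma\in T_r(k)}\|\gamma t\|^{-A}\ll\delta_{P'}(t)^2$, because $\delta_{P'}$ is trivial on $T_r(k)$. So
\[
\sum_{\gamma\in R^0(k)\bs R_\ell(k)}\|t(\gamma h)\|^{-A}\ll\sum_{\gamma\in P'(k)\bs H(k)}\delta_{P'}(t(\gamma h))^2\ll|h|_H^{C_0}.
\]
The middle sum is a convergent Eisenstein series, and $C_0$ does not depend on $A$.

To obtain \eqref{conv} it remains to check that $|g|_G\ll|ug|_H^c$ for some $c$. Let $\Ht$ be the product of the local norms of an adelic vector. By the product formula, $\Ht(h^{-1}w)\gg|h|_H^{-c}$ for all nonzero rational $w\in\wedge^{\ell+1}V$. Taking $w=y_1\wedge\dots\wedge y_\ell\wedge x$ gives $\Ht(g^{-1}x)\gg|ug|_H^{-c}$ for all nonzero $x\in V'$. We may assume that $V'$ is isotropic and that $g$ lies in a Siegel set. Then $\Ht(g^{-1}x)\asymp\|g\|^{-1}$ for the first isotropic basis vector $x$, or for one of the two if $V'$ is a plane. This proves \eqref{conv}.

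\noindent{\bf Step 6.} Integrate \eqref{poincare} against $z^{-1}\varphi$. By \eqref{conv} we may unfold the sum and move $z$ across. This gives
\[
\cL(\varphi,f_s)=\int_{Z(\A)G_0(k)N'(k)\bs G(\A)}F_s(g)\varphi(g)\,dg .
\]
Since $F_s(u'g)=\Psi'(u')^{-1}F_s(g)$ for $u'\in N'(\A)$, this is $\cZ(\varphi,f_s)$.
\end{proof}

\section{Global Integrals II (Case A)}

We return to the notation of Section \ref{sec-const}, with $a=r$. Thus $V'=X\oplus V_0\oplus X^*$, and we take $f$ on $G$ as in \S\ref{sec-eis}. Our ordering of the basis absorbs the Weyl element $\delta_\ell$ of \cite[Theorem 5.1]{acs}.

\begin{thm}\label{thmA}
Let $\varphi$ be any automorphic form on $H$ with character $\omega$ on $Z(\A)$, and let $p$ be adapted to it.
\begin{itemize}
\item[(i)] For $\Re(s)\gg0$ the integral
\[
\cZ(\varphi,f_s)=\int\limits_{Z(\A)G_0(k)Z_r(\A)U(\A)\bs G(\A)}f_s^\psi(g)\int\limits_{\X(\A)}\varphi^{(N^+,\Psi^+)}(\lambda g)\,d\lambda\,dg
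\]
converges absolutely, and $\int_{[G]}(\check z_p\B\varphi)(g)E(g,f_s)\,dg=\cZ(\varphi,z_pf_s)$.
\item[(ii)] Suppose that $p(q^{-1/2}c)\ne0$ for every reciprocal root $c$ of $p^0$. This is automatic if $\dim V_0\le1$, or if $\varphi$ is cuspidal and $p=1$. Then $z_p$ is a regularizer for $(\varphi,E(f_s))$ outside a discrete set of $s$. The function $\cL(\varphi,f_s)=\cP(\varphi,E(f_s))$ is meromorphic on $\C$, and it equals $\cZ(\varphi,f_s)$ for $\Re(s)\gg0$.
\end{itemize}
\end{thm}

\begin{proof}
For $n\in Z_r(\A)U(\A)$ we have $|f_s(ntg_0\kappa)|\ll_A|\det t|^{\Re(s)}\|t\|^C|g_0|_{G_0}^{-A}$. Lemma \ref{est}(ii), with $A=\Re(s)$, then shows that
\[
\int\limits_{Z(\A)G_0(k)Z_r(k)U(\A)\bs G(\A)}|f_s(g)|\int\limits_{\X(\A)}|\varphi^{(N^+,\Psi^+)}(\lambda g)|\,d\lambda\,dg<\infty
\]
for $\Re(s)\gg0$. The same holds for right translates of $\varphi$. By Theorem \ref{decay} we may unfold the Eisenstein series, and Proposition \ref{ct} gives
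\begin{align*}
\int_{[G]}\check z_p\B\varphi\cdot E(f_s)\,dg
&=\int_{Z(\A)M(k)U(\A)\bs G(\A)}(\check z_p\B\varphi)_U\cdot f_s\,dg\\
&=\int_{Z(\A)G_0(k)Z_r(k)U(\A)\bs G(\A)}\check z_p\J\varphi\cdot f_s\,dg .
\end{align*}
Move $z_p$ across, and use $\J\varphi(ug)=\psi_r(u)\J\varphi(g)$ for $u\in Z_r(\A)$. This proves (i).

Under the hypothesis of (ii), the determinant of $z_p$ on $\cE_s$ is a nonzero constant times a product of factors $1-cq^{\pm s}$. Meromorphy follows from Theorem \ref{decay}. For the last assertion, apply (i) to $z_p^{-1}f_s$.
\end{proof}

\section{Euler Product Expansion}\label{sec-euler}

From now on $\dim V_0\le1$. Let $W$ be a quasi-split quadratic space of dimension $2d+1+\dim V_0\ge3$. Fix a Whittaker datum on $\GSpin(W)$, given by a Bessel datum $(w_1,\dots,w_d;w_{d+1})$ with complement $V_0$. Each $r\ge1$ falls under one of our two cases.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
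\hline
&range&$G$&$H$&$\ell$\\
\hline
case A&$r\le d$&$\GSpin_{2r+\dim V_0}$&$\GSpin(W)$&$d-r$\\
\hline
case B&$r>d$&$\GSpin(W)$&$\GSpin_{2r+\dim V_0}$&$r-d-1$\\
\hline
\end{tabular}
\end{center}

In both cases $x_j=w_j$ for $j\le\min(r,d)$. Let $\pi$ and $\tau$ be irreducible subrepresentations of the spaces of automorphic forms on $\GSpin(W)$ and $\GL_r$. Let $\omega$ be the character of $Z(\A)$ on $\pi$. We take $\varphi\in\pi$, and $f_s$ in the normalized induced representation
\[
I(s)=\mathrm{Ind}(\tau|\det|^{s-1/2}\otimes\omega^{-1}).
\]
Suppose that $\pi$ and $\tau$ are globally generic, that is, their Whittaker coefficients are not identically zero. By uniqueness of Whittaker models, $\cZ(\varphi,f_s)=\prod_v\cZ_v$ for decomposable data and $\Re(s)\gg0$. The $\cZ_v$ are the local integrals of \cite[Theorem 7.1]{acs}, written in our bases.

Let $S$ be a finite set of places containing the Archimedean ones, and put $\cZ_S=\prod_{v\in S}\cZ_v$. We pass to Casselman-Wallach globalizations at infinity, and realize the $I_S(s)$ on one space $I_S$ by restriction to $K$. At each level, our estimates bound $\cZ_S$ by a product of seminorms, in a half-plane independent of the data. So $\cZ_S(\cdot,s)$ extends to the completed tensor product $\pi_S\hat\otimes I_S$. An {\it entire family} will mean an entire function with values in the vectors of some fixed level.

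\begin{prop}\label{one}
There is an entire family $\xi_s\in\pi_S\hat\otimes I_S$ with $\cZ_S(\xi_s,s)=1$ for $\Re(s)\gg0$.
\end{prop}

\begin{proof}
All groups are taken over $k_S=\prod_{v\in S}k_v$. Let $\cV=\pi_S\hat\otimes\tau_S$, and let $W_\eta(g,m)$ be the Whittaker function of $\eta\in\cV$. The theorem of Dixmier and Malliavin \cite{dm} says that every vector of a smooth Fr\'echet representation of a Lie group is a finite sum of vectors $\int\phi(a)\,a\eta\,da$ with $\phi\in C_c^\infty$. At finite places the analogous statement is trivial. We apply this to the space of entire families in $\cV$. Constant shifts of $s$ will be harmless.

\noindent{\bf Step 1.} For $0\le j\le\min(r,d)$ put
\[
J_j(\eta,s)=\int_{Z_j\bs\GL_j}W_\eta(m,m)|\det m|^s\,dm .
\]
This converges for $\Re(s)\gg0$ by (F1) and \eqref{height}. We show that $J_j(\eta_s,s)=1$ for some entire family $\eta_s$. This is clear for $j=0$.

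For $\phi\in C_c^\infty(k_S^j)$, put $\eta^\phi=\int_{X_j}\hat\phi(x)\,\pi(\exp(x\wedge w^*_{j+1}))\eta\,dx$. Fourier inversion gives $W_{\eta^\phi}(m,m)=\phi(\epsilon m)W_\eta(m,m)$, where $\epsilon m$ is the last row of $m\in\GL_j$. Let $A_j\subset\GL_j$ be the group of matrices which differ from the identity only in the last row. It acts diagonally on $\cV$, and
\[
J_j(\eta^\phi,s)=\int_{A_j}\phi(\epsilon a)\,|\det a|^s\,J_{j-1}(a\eta,s-1)\,da
\]
for a right Haar measure $da$. The map $a\mapsto\epsilon a$ is an open embedding. So, letting $\phi$ depend on $s$, we can make $\phi(\epsilon a)|\det a|^s$ equal to any given function in $C_c^\infty(A_j)$. The claim follows from \cite{dm} by induction.

\noindent{\bf Step 2.} Consider case A. View elements of $\pi_S\hat\otimes I_S(s)$ as $\cV$-valued sections. Let $\bar U$ be opposite to $U$, and let $\phi\in C_c^\infty(\bar U)$. Take the section supported on $P\bar U$ whose value at $\bar u$ is $\phi(\bar u)\eta$. Its zeta integral is $J^{(\ell)}(\pi(\phi)\eta,s+c)$ for a constant $c$, where
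\[
J^{(i)}(\eta,s)=\int_{Z_r\bs\GL_r}\int_{\X_1\cdots\X_i}W_\eta(m\lambda,m)|\det m|^s\,d\lambda\,dm .
\]
For $\phi\in C_c^\infty(\X_i)$, the identity \eqref{comm} gives
\[
J^{(i)}\Big(\int_X\hat\phi(x)\,\pi(\exp(x\wedge y_{i+1}^*))\eta\,dx,\ s\Big)=J^{(i-1)}(\pi(\phi)\eta,s).
\]
Since $J^{(0)}=J_r$, the proposition follows from Step 1 and repeated use of \cite{dm}.

\noindent{\bf Step 3.} Consider case B. The conditions defining case (b) in the proof of Theorem \ref{thmB} are open, so $PR_\ell$ is open in $H$. Let $\tau_s$ denote the representation of $P$ by which sections transform, acting on the second factor of $\cV$. For $\phi\in C_c^\infty(R_\ell)$, take the section supported on $PR_\ell$ whose value at $h\in R_\ell$ is
\[
\int_{R_\ell\cap P}\phi(a^{-1}h)\,\tau_s(a)\eta\,da,
\]
with $da$ a left Haar measure. The zeta integral runs over $h\in R^0\bs R_\ell$. Interchange the two integrations, so that $a$ runs over $R^0\bs(R_\ell\cap P)=Z_d\bs\GL_d$ and $h$ over $R_\ell$, and replace $h$ by $ah$. The result is
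\[
J_d\Big(\int_{R_\ell}\phi(ug)\,\Psi^{-1}(u)\,\pi(g)\eta\,du\,dg,\ s+c\Big)
\]
for a constant $c$. Again the proposition follows from Step 1 and \cite{dm}.
\end{proof}

\section{The Unramified Computations}

Put $\varrho=\wedge^2$ if $\dim W$ is odd, and $\varrho=\sym^2$ if $\dim W$ is even. We use the following known result. Let $\pi'$ be an unramified generic representation of an unramified, split or non-split, group $\SO(W)(k_v)$, and let $\tau'$ be an unramified generic representation of $\GL_r(k_v)$. Then the local integral of the normalized spherical data is
\begin{equation}\label{SO}
L(s,\pi'\times\tau')/L(2s,\tau',\varrho).
\end{equation}
See \cite{gpsr,gi} for case A with split groups, \cite[\S12]{so} for case B with $\dim W$ odd, and \cite{ka1}, \cite[\S3.2]{ka2} for the remaining even cases.

\begin{prop}\label{unram}
For almost all $v$ we have $\cZ_v=L(s,\pi_v\times\tau_v)/L(2s,\tau_v,\varrho\otimes\omega_v)$.
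\end{prop}

\begin{proof}
Choose an unramified character $\mu$ with $\mu^2=\omega_v$. Then $\pi'=\pi_v\otimes(\mu^{-1}\circ\nu)$ factors through $\SO(W)(k_v)$, and its Satake eigenvalues are those of $\pi_v$ divided by $\mu(\varpi)$. Multiply the Whittaker function by $\mu^{-1}\circ\nu$ and the section by $\mu\circ\nu$. This does not change the integrand. Since $\nu=\det$ on $\GL_r$, it turns $\cZ_v$ into the integral for $\pi'$ and $\tau'=\tau_v\otimes(\mu\circ\det)$. Now use \eqref{SO}.
\end{proof}

\begin{rem}
In the non-split even case, \cite[Theorems 8.1, 8.2]{acs} has $\wedge^2$ in the denominator, whereas we have $\sym^2$, as does \cite{ya}. The computation in \cite[Theorem 8.1]{acs} uses a parameter $t'_\pi$ which omits the two Satake eigenvalues $\pm\omega(\varpi)^{1/2}$. Restoring them multiplies the numerator and the denominator by $\prod_i(1-\omega(\varpi)a_i^2q^{-2s})^{-1}$, where the $a_i$ are the Satake eigenvalues of $\tau_v$. This changes $\wedge^2$ into $\sym^2$.
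\end{rem}

\section{Global $L$-functions}

We can now prove the main result. Sections $f_s$ may be multiplied by entire functions of $s$.

\begin{thm}\label{main}
Let $W$ be a quasi-split quadratic space of dimension at least $3$, and let $r\ge1$. Let $\pi$ and $\tau$ be any irreducible subrepresentations of the spaces of automorphic forms on $\GSpin(W)$ and $\GL_r$.
\begin{itemize}
\item[(i)] For every good place $v$, the function $\cL(\varphi,f_s)$ is given by \eqref{intro2}, and the integral there converges absolutely away from the poles of $E(f_s)$. It is meromorphic on $\C$, with only finitely many poles besides those of $E(f_s)$. For cuspidal $\pi$ it is the integral of \cite{acs}.
\item[(ii)] If $\pi$ is not globally generic for the chosen Whittaker datum, or if $\tau$ is not globally generic, then $\cL(\varphi,f_s)$ vanishes identically.
\item[(iii)] If both are globally generic, then for $S$ large enough and data unramified outside $S$,
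\[
\cL(\varphi,f_s)=\frac{L^S(s,\pi\times\tau)}{L^S(2s,\tau,\varrho\otimes\omega)}\,R(s),
\]
with $R(s)$ meromorphic. For every $s_0\in\C$ there are a $K$-finite $\varphi$ and a $K$-finite holomorphic section $f_s$ for which $R(s)$ is holomorphic and nonzero at $s_0$.
\item[(iv)] If $\tau$ is cuspidal and $r$ exceeds the Witt index of $W$, no Hecke operator is needed. The original integral $\int_{[G]}\B E(f_s)\cdot\varphi\,dg$ converges absolutely for every $\pi$, away from the poles of $E(f_s)$, and equals $\cL(\varphi,f_s)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $b_j$ be the Satake eigenvalues of $\pi_v$, and $a_i$ those of $\tau_v$. Those of $I_v(s)$ are $a_iq^{1/2-s}$ and $\omega(\varpi)^{-1}a_i^{-1}q^{s-1/2}$. Take $p=\prod(1-b_jT)$ in case A and $p=p_s$ in case B. The $b_j$ are permuted by $b\mapsto\omega(\varpi)/b$. So in both cases $z_p$ acts on $\Phi'$ by
\[
\prod_{i,j}(1-a_ib_jq^{-s})(1-a_i^{-1}b_j^{-1}q^{s-1})=L(s,\pi_v\times\tau_v)^{-1}L(1-s,\tilde\pi_v\times\tilde\tau_v)^{-1}.
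\]
Thus \eqref{period} becomes \eqref{intro2}. A pole of $\cL$ at which $E(f_s)$ is regular must be a zero of this product at every good place. These zeros form finitely many cosets of $(2\pi i/\log q)\mathbb Z$. For two places of different residue characteristic, two such cosets meet in at most one point. Finally, if $\pi$ is cuspidal, then $\B\varphi$ is rapidly decreasing in case A and $\varphi$ is so in case B. Hence $\cP$ is the ordinary integral.

(ii) This follows from Theorems \ref{thmB} and \ref{thmA}, since the integrand of $\cZ$ vanishes.

(iii) Let $\Lambda(s)$ be the quotient of partial $L$-functions. Theorems \ref{thmB} and \ref{thmA} and Proposition \ref{unram} give the formula for $\Re(s)\gg0$, with $R=\cZ_S$. By \cite[\S11.3, in particular Remark 11.8]{bk}, the continuation of Eisenstein series extends from $K$-finite to smooth sections, as a meromorphic family of continuous maps at each level. By (i) and the uniformity in Theorem \ref{decay}, $\cL(\cdot,s)$ is then a meromorphic family of continuous linear forms on $\pi_S\hat\otimes I_S$ at each level. It equals $\Lambda(s)\cZ_S(\cdot,s)$ for $\Re(s)\gg0$, by density.

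With $\xi_s$ as in Proposition \ref{one}, we see that $\Lambda(s)=\cL(\xi_s,s)$ is meromorphic. Hence $\cZ_S(\cdot,s)$ is also a meromorphic family of continuous linear forms, and $\cZ_S(\xi_s,s)=1$ for all $s$. So one of its Laurent coefficients at $s_0$ of order $\le0$ is nonzero. By density this coefficient is nonzero on some decomposable $K$-finite vector. Multiplying the section by a non-negative power of $s-s_0$ makes $R(s)$ holomorphic and nonzero at $s_0$.

(iv) Here we are in case B. Since $\tau$ is cuspidal, $E(f_s)$ has no constant term along the stabilizer of a nonzero totally isotropic subspace of dimension less than $r$ \cite[II.1.7]{mw}. So $p=1$ is adapted to $E(f_s)$, and Theorem \ref{decay} applies.
\end{proof}

\begin{rem}
The extra poles allowed in (i) do occur. Take $\GSpin_3=\GL_2$, $r=1$ and $\tau=1$. Let $\pi$ be the Eisenstein representation attached to $(1,\chi)$, where $\chi\ne1$ has finite order. Then $E(f_s)$ is entire, but $L^S(s,\pi\times\tau)=\zeta_k^S(s)L^S(s,\chi)$ has a pole at $s=1$. So cuspidality cannot be dropped from \cite[Proposition 9.2]{acs}, which traces such poles to the Eisenstein series.
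\end{rem}

\end{document}
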